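\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{stat}{Statement}
\newtheorem*{lem}{Lemma}

\newcommand{\RR}{\mathbb R}
\newcommand{\cF}{{\cal F}}
\newcommand{\cC}{{\cal C}}
\renewcommand{\Im}{\mathop{\mathrm{Im}}}
\DeclareMathOperator*{\res}{res}

\begin{document}

\centerline{\Large A Residue Proof of the Decomposition Theorem}
\vspace{0.2cm}
\centerline{\Large for Singular Soliton Operators}

\vspace{1cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\LARGE Abstract}. {\it Grinevich and Novikov showed that the Bloch functions
of a periodic finite-gap Schr\"odinger operator with poles on the real line form
a basis in a space of singular functions with an indefinite inner product. Their
proof removes the poles by Darboux--Crum transformations and then compares the
spectral kernel of the new operator with the Dirichlet kernel. We prove the
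theorem by one residue calculation for the singular operator itself. The only
estimate needed at the poles comes from the maximum principle. Complex
potentials, the Fourier integral and the multisoliton case are covered as well.}

\vspace{1cm}

{\LARGE {\bf The Main Constructions and Results}}

\vspace{0.3cm}

{\bf Singular Functions and Their Expansion on the Spectral Curve}

\vspace{0.3cm}

Let $L=-\partial_x^2+u(x)$ be algebro-geometric, that is, let it commute with a
differential operator of odd order. The potential may be real or complex. We
take the following standard facts from the literature.

\begin{stat}\label{st1}
(a) The potential $u$ and all solutions of $L\psi=\lambda\psi$ are meromorphic
in $x$ {\rm\cite{SW,W99}}.

(b) Near a pole $x_j$ we have $u=n_j(n_j+1)y^{-2}+v(y)$, where $y=x-x_j$,
$n_j$ is a positive integer, and $v$ is a Taylor series without the terms
$y,y^3,\ldots,y^{2n_j-1}$ {\rm\cite[Proposition 3.3]{DG}}.

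(c) There is a polynomial $F(x,\lambda)=\lambda^g+\ldots$, whose coefficients
are polynomials in $u$ and its derivatives, such that
\begin{equation}\label{eq:F}
\tfrac12FF''-\tfrac14F'^2-(u-\lambda)F^2=R(\lambda)=\lambda^{2g+1}+\ldots
\end{equation}
does not depend on $x$. We take $g$ minimal. For real $u$ the polynomial $F$ is
real {\rm\cite{DMN}, \cite[Chapter 1]{GH}}.
\end{stat}

Let $X$ be the set of real poles. It will be either periodic or finite, and we
put $n=\max n_j$. The other real points are called regular. The exponents
$$
-n_j,\ -n_j+2,\ \ldots,\ n_j-2,\ n_j\qquad\mbox{and all integers greater than }n_j
$$
are called admissible at $x_j$. {\bf The space $\cF_X$ consists of the functions
$f\in C^\infty(\RR\setminus X)$ such that $y^{n_j}f$ is smooth near each $x_j$
and the formal Laurent series of $f$ there has only admissible exponents.} The
part of this series up to $y^{n_j}$ is the singular part $\Phi_j$ of
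$f$.\footnote{This is the space of \cite{GN13}. Smoothness of $f-\Phi_j$ is
implicit there, since this difference is expanded together with all its
derivatives.} For a segment $J$ with regular ends put
$$
w(x)=\prod_{x_j\in J}(x-x_j)^{n_j},\qquad \|f\|_m=\|wf\|_{C^m(J)} .
$$
Convergence in $\cF_X$ means convergence in all these seminorms. By Taylor's
formula, it is the same as convergence of the coefficients of each $\Phi_j$,
together with $C^\infty$ convergence of $f-\Phi_j$ near $x_j$ and of $f$ away
from $X$.

\begin{stat}\label{st2}
The operator $L$ maps $\cF_X$ to itself. All solutions of $L\psi=\lambda\psi$
lie in $\cF_X$. A product of two functions from $\cF_X$ has no term $y^{-1}$.
\end{stat}

{\bf Proof.} Multiplication by $v-\lambda$ keeps exponents admissible. The rest
of $L$ sends $y^s$ to $-(s+n_j)(s-n_j-1)y^{s-2}$. It kills $y^{-n_j}$ and
$y^{n_j+1}$, and these are the only admissible powers for which $s-2$ is not
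admissible. This proves the first claim. If $s$ were the least inadmissible
exponent in $\psi$, the term $y^{s-2}$ in $(L-\lambda)\psi$ could not cancel.
Finally, two admissible exponents with odd sum have sum at least
$-n_j+(n_j+1)=1$. \qed

\medskip

For $f,h\in\cF_X$ the product $fh$ therefore has a primitive which is, near each
$x_j$, a smooth function plus a polynomial in $1/y$. It is unique up to a
constant, and {\bf the integral of $fh$ is defined as its increment}. In other
words, the polar terms are integrated along a complex detour. This definition and
Taylor's formula give, for $J=[a,b]$,
\begin{equation}\label{eq:green}
\int_a^b(h\,Lf-f\,Lh)\,dx=\bigl[h'f-hf'\bigr]_a^b,\qquad
\Bigl|\int_a^b fh\,dx\Bigr|\le C\,\|w^2fh\|_{C^{2n}(J)} .
\end{equation}

Let $u$ have period $T$. Fix $\varkappa=e^{i\theta T}$, $\theta\in\RR$, and let
$\cF_X(\varkappa)$ be the subspace where $f(x+T)=\varkappa f(x)$. We write
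$$
(f,h)=\int_a^{a+T}fh\,dx,\qquad \langle f,h\rangle=(f,\bar h).
$$
The first form pairs $\cF_X(\varkappa)$ with $\cF_X(\varkappa^{-1})$ and does not
depend on the regular point $a$. The second is the indefinite inner product on
$\cF_X(\varkappa)$.

\begin{stat}\label{st3}
The inner product has exactly $l_X=\sum_j\bigl[\frac{n_j+1}{2}\bigr]$ negative
squares, the sum being taken over one period. If $X$ is finite, the same holds
for rapidly decreasing functions on the line, with the sum over $X$.
\end{stat}

The proof is in Appendix~3. This statement is not used in the other proofs.

The spectral curve $\Gamma$ is the curve $\eta^2=R(\lambda)$ with one point
$\infty$ added. It may have multiple points. To $\gamma=(\lambda,\eta)$
corresponds a Bloch solution $\Psi(x,\gamma)$ with multiplier $e^{ip(\gamma)T}$;
the formulas are recalled in Appendix~1. Put
$$
\sigma(\lambda,\eta)=(\lambda,-\eta),\qquad
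\tau(\lambda,\eta)=(\bar\lambda,\bar\eta),\qquad
\Psi^*(x,\gamma)=\Psi(x,\sigma\gamma).
$$
The canonical contour $\cC$ is the set $\Im p=0$. Let $z_q=(\lambda_q,\eta_q)$ be
the points where $e^{ipT}=\varkappa$, and let $\Psi_q=\Psi(\cdot,z_q)$,
$\Psi_q^*=\Psi^*(\cdot,z_q)$. For real $u$ the map $\tau$ permutes these points,
and we write $\tau z_q=z_{\tau q}$. We assume:
$$
\mbox{each $z_q$ is a smooth point of $\Gamma$, and $dp(z_q)\ne0$.}\eqno{\rm(N)}
$$
This holds for every $\varkappa$ if $\cC$ is nonsingular, as is assumed in
\cite{GN13}.

\medskip\noindent
{\bf Theorem 1.} {\it Let $u$ be a periodic finite-gap potential, possibly with
real poles, and let {\rm(N)} hold. Each $f\in\cF_X(\varkappa)$ has exactly one
expansion $f=\sum_qc_q\Psi_q$ convergent in $\cF_X$. Its coefficients are
\begin{equation}\label{eq:coef}
c_q=\frac{(f,\Psi_q^*)}{(\Psi_q,\Psi_q^*)},\qquad\mbox{and for real $u$}\qquad
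c_q=\frac{\langle f,\Psi_{\tau q}\rangle}{\langle\Psi_q,\Psi_{\tau q}\rangle}.
\end{equation}
Every seminorm $\|c_q\Psi_q\|_m$ decreases faster than any power of $|q|$. In
particular, the coefficients of the singular parts converge faster than any power,
and near $x_j$ the series $\sum_qc_q(\Psi_q-\Phi_{qj})$ converges to $f-\Phi_j$
with all derivatives. Here $\Phi_{qj}$ is the singular part of $\Psi_q$.}

\medskip

{\bf Remark.} When $\tau z_q=z_q$, we get the coefficient
$\langle f,\Psi_q\rangle/\langle\Psi_q,\Psi_q\rangle$ printed in \cite{GN13}. At
any other point, for instance at a non-real eigenvalue, we shall see that
$\langle\Psi_q,\Psi_q\rangle=0$. There the printed formula has to be read as
(\ref{eq:coef}).

\medskip

Now let $u=O(x^{-2})$ be a singular multisoliton potential; rational solitons are
allowed. We understand this in the sense of the usual Wronskian formulas. The set
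$X$ is finite, and $L\Psi=k^2\Psi$ has a solution
\begin{equation}\label{eq:sol}
\Psi(x,k)=e^{ikx}\bigl(k^g+a_1(x)k^{g-1}+\ldots+a_g(x)\bigr),
\end{equation}
where the $a_s$ are meromorphic and are bounded with all derivatives as
$x\to\pm\infty$. The Wronskian $\Psi'(x,k)\Psi(x,-k)-\Psi(x,k)\Psi'(x,-k)$ equals
$2ikQ(k)$, where $Q$ is an even polynomial of degree $2g$. Let $k_m$ be the zeros
of $Q$ with $\Im k_m>0$. For distinct solitons they are simple.

\medskip\noindent
{\bf Theorem 1$'$.} {\it Let $f\in\cF_X$ and all its derivatives decrease faster
than any power of $|x|$. If the $k_m$ are simple, then for some constants $d_m$
\begin{gather*}
f(x)=\int_\RR c(k)\Psi(x,k)\,dk+\sum_md_m\Psi(x,k_m),\\
c(k)=\frac1{2\pi Q(k)}\int_\RR\Psi(t,-k)f(t)\,dt .
\end{gather*}
The integral converges in $\cF_X$. At a real zero of $Q$, such as $k=0$ for
$u=2/x^2$, it is taken as Hadamard's finite part. A multiple zero $k_m$
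contributes associated functions as well.}

\medskip

These results, and Theorem~1$''$ in Appendix~2, are due to Grinevich and Novikov
\cite{GN13}. The inner product goes back to their paper \cite{GN09}. Their proof
of Theorem~1 first passes to a smooth complex potential by a chain of
Darboux--Crum transformations. It then splits the kernel of a partial sum into the
Dirichlet kernel and a correction, proves that the correction converges, and shows
by a contour integral that its limit is zero. Finally it returns to $L$ by
inverting a product of Darboux operators. We know of no other proof. For later
developments see \cite{GN14,GN17}.

We use the classical contour method of Cauchy, Birkhoff \cite{B} and Titchmarsh
\cite{T}. For smooth finite-gap operators the expansion on $\Gamma$ is due to
Krichever \cite{K}. The differential that we integrate is essentially the one used
in \cite{GN13} for smooth potentials and for $x$ outside the support of $f$. The
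gain of powers of $\lambda$ by integration by parts also appears there.
Asymptotics for Hill's equation with inverse square poles were studied by Weikard
\cite{W98}.

{\bf Our contribution is the observation that the contour method applies to the
singular operator as it stands.} The maximum principle in $x$ gives a crude bound
across the poles. Green's formula improves any such bound until only its boundary
term is left, and this term is $f(x)$. Neither Darboux transformations nor an
analysis of the kernel is needed.

\section*{Appendix 1. Proof of Theorem 1}
\setcounter{section}{1}
\setcounter{subsection}{0}

\subsection{Notations}

We recall how the Bloch function is obtained from $F$. By (\ref{eq:F}), the
function $\phi=(i\eta+\frac12F')/F$ satisfies $\phi'+\phi^2=u-\lambda$. Choose a
regular point $x_0$ and define $\Psi(x,\gamma)$ by $\Psi'/\Psi=\phi$,
$\Psi(x_0,\gamma)=1$. Then $L\Psi=\lambda\Psi$ and
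$\Psi\Psi^*=F(x,\lambda)/F(x_0,\lambda)$. Since $F$ is periodic, $\Psi$ and
$\Psi^*$ have reciprocal multipliers $e^{\pm ipT}$. The spectral measure is
$$
d\mu=F(x_0,\lambda)\,\frac{d\lambda}{2\eta}.
$$

For no $\lambda$ does $F(\cdot,\lambda)$ vanish identically, since otherwise we
could divide $F$ by a linear factor and lower $g$. The functions
$$
e^{ipT}\qquad\mbox{and}\qquad F(x_0,\lambda)\,\Psi(x,\gamma)\Psi^*(t,\gamma)
$$
do not depend on $x_0$. They are holomorphic in $(\lambda,\eta)$ wherever
$F(x_0,\lambda)\ne0$, because the Cauchy data of $\Psi$ and $\Psi^*$ are. Moving
$x_0$, we see that {\bf they are holomorphic on all of $\Gamma\setminus\infty$}.
By Cauchy's formula in $t$, the second one remains so at $t=x_j$ after
multiplication by $w(t)$.

If $h$ is holomorphic in $(\lambda,\eta)$, then $h\,d\lambda/\eta$ is holomorphic
at the smooth points of $\Gamma$. At a multiple point its residues add up to zero,
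because $h=A(\lambda)+\eta B(\lambda)$ and $A\,d\lambda/\eta$ is odd under
$\sigma$. So multiple points do not affect the residue theorem.

Near $\infty$ put $\lambda=k^2$, $\eta\sim k^{2g+1}$. The formula for $\phi$ gives
$\phi=ik+O(1/k)$, uniformly on compact sets of complex $x$ free of poles of $u$.
Integrating along paths that avoid the poles, we get $p=k+O(1/k)$, so $1/p$ is a
local parameter at $\infty$. On the same compact sets,
\begin{equation}\label{eq:as}
\begin{gathered}
\Psi=e^{ip(x-x_0)}\bigl(1+O(1/p)\bigr),\qquad \Psi'/\Psi=ip+O(1/p),\\
\lambda=p^2+O(1),\qquad d\mu=\bigl(1+O(p^{-2})\bigr)dp .
\end{gathered}
\end{equation}
For $\Psi^*$, replace $p$ by $-p$. All but finitely many $z_q$ are therefore the
points $p=\theta+2\pi q/T$ with large integer $|q|$, and we label them in this
way.

We choose $x_0$ outside the countable set of zeros of the functions
$F(\cdot,\lambda_q)$, so that all $\Psi_q$ and $\Psi_q^*$ are defined. Any other
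normalization only rescales them and does not change the terms $c_q\Psi_q$.

\subsection{An estimate across the poles}

\begin{lem}
Let $J$ be a segment with regular ends, $f\in\cF_X$, $m\ge0$. For large $|p|$,
\begin{gather}
|\partial_x^m(w\Psi)|\le C|p|^m\,|e^{ip(x-x_0)}|,\qquad x\in J,\label{eq:b1}\\
\Bigl|\int_J\Psi^*f\,dt\Bigr|\le C|p|^{2n}\max_{t\in J}|e^{-ip(t-x_0)}|.
\label{eq:b2}
\end{gather}
The constants do not depend on $p$.
\end{lem}

{\bf Proof.} Surround $J$ by a thin closed rectangle containing no poles of $u$
except those in $J$. By Statement~\ref{st2}, the function $w\Psi e^{-ip(x-x_0)}$
is holomorphic in the rectangle. By (\ref{eq:as}), it is bounded on the boundary
uniformly in $p$. By the maximum principle it is bounded inside, and by Cauchy's
inequalities so are its derivatives on $J$. This is (\ref{eq:b1}). The same bound
for $\Psi^*$, inserted in (\ref{eq:green}), gives (\ref{eq:b2}). \qed

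\subsection{The residue calculation}

Fix a regular point $x$. For $f\in\cF_X(\varkappa)$ put
$$
r_f(\gamma)=\frac{\Psi(x,\gamma)}{1-\varkappa e^{-ipT}}
\int_x^{x+T}\Psi^*(t,\gamma)f(t)\,dt .
$$
We integrate $r_f\,d\mu$ counterclockwise over the circle $C_N$ given by
$|p-\theta|=(2N+1)\pi/T$, for large $N$, and compute the integral in two ways.

{\bf On the circles.} They stay at distance at least $\pi/T$ from the points
$\theta+2\pi q/T$. Hence $|1-\varkappa e^{-ipT}|\ge c\max(1,|e^{-ipT}|)$ on them,
with $c>0$ independent of $N$. By (\ref{eq:as}) and (\ref{eq:b2}),
$r_f=O(p^{2n})$ on the circles, for every $f\in\cF_X(\varkappa)$.

Apply Green's formula (\ref{eq:green}) with $h=\Psi^*$ on $[x,x+T]$. The boundary
term at $x+T$ is $\varkappa e^{-ipT}$ times the one at $x$, so the denominator of
$r_f$ cancels:
\begin{equation}\label{eq:key}
\lambda r_f-r_{Lf}=\Psi\,\bigl({\Psi^*}'f-\Psi^*f'\bigr)\big|_x=-ipf(x)+O(1).
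\end{equation}
Since $Lf\in\cF_X(\varkappa)$, a bound $r_f=O(p^s)$ valid for all $f$ implies the
bound $r_f=O(p^{\max(s,1)-2})$ for all $f$. After finitely many steps we reach
$r_f=O(1/p)$. One more use of (\ref{eq:key}) gives
$r_f=-if(x)/p+O(p^{-2})$. Therefore
$$
\frac1{2\pi}\oint_{C_N}r_f\,d\mu=f(x)+O(1/N).
$$

{\bf Inside the circles.} The only poles that contribute are the points $z_q$.
They are at most simple by (N), since the differential of $1-\varkappa e^{-ipT}$
at $z_q$ is $iT\,dp$. The residue theorem gives
\begin{equation}\label{eq:exp}
f(x)=\lim_{N\to\infty}\ \sum_{z_q\ {\rm inside}\ C_N}c_q\Psi_q(x),\qquad
c_q=\frac1T\,\frac{d\mu}{dp}(z_q)\,(f,\Psi_q^*).
\end{equation}
The numbers $c_q$ do not depend on $x$.

\subsection{Convergence and uniqueness}

At $z_q$ the boundary terms in Green's formula cancel each other, so
$(Lf,\Psi_q^*)=\lambda_q(f,\Psi_q^*)$. Since $p(z_q)$ is real, the Lemma gives,
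for all $m$ and large $|q|$,
$$
(f,\Psi_q^*)=\lambda_q^{-m}(L^mf,\Psi_q^*)=O(|q|^{2n-2m}),\qquad
\|\Psi_q\|_m=O(|q|^m).
$$
Also $d\mu/dp\to1$. So each seminorm of $c_q\Psi_q$ decreases faster than any
power of $|q|$, and the series converges absolutely in $\cF_X$. By (\ref{eq:exp})
its sum is $f$.

Now take $f=\Psi_r$. Then $c_q=0$ unless $\lambda_q=\lambda_r$. At most two points
$z_q$ lie over $\lambda_r$. If there are two, their Bloch functions have different
logarithmic derivatives and are linearly independent. So (\ref{eq:exp}) forces
\begin{equation}\label{eq:orth}
\frac1T\,\frac{d\mu}{dp}(z_q)\,(\Psi_r,\Psi_q^*)=\delta_{qr}.
\end{equation}
This gives the first formula in (\ref{eq:coef}), with a nonzero denominator. It
also gives uniqueness, because the pairing with $\Psi_q^*$ is continuous on
$\cF_X$ by (\ref{eq:green}).

If $u$ is real, the formula for $\phi$ shows that
$\overline{\Psi(x,\tau\gamma)}=\Psi^*(x,\gamma)$ for real $x$. Hence $\tau$
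permutes the $z_q$, and $(f,\Psi_q^*)=\langle f,\Psi_{\tau q}\rangle$. This is the
second formula in (\ref{eq:coef}). By (\ref{eq:orth}),
$\langle\Psi_q,\Psi_q\rangle=0$ when $\tau q\ne q$. Theorem~1 is proved. \qed

\section*{Appendix 2. The Fourier Integrals}
\setcounter{section}{2}
\setcounter{subsection}{0}

\subsection{Periodic potentials}

\noindent
{\bf Theorem 1$''$.} {\it Suppose that $\cC$ contains no multiple points of
$\Gamma$ and no zeros of $dp$. Orient it by $dp>0$. If $f\in\cF_X$ has compact
support, then for regular $x$
$$
f(x)=\int_{\cC}\hat f(\gamma)\Psi(x,\gamma)\,d\mu,\qquad
\hat f(\gamma)=\frac1{2\pi}\int_\RR\Psi^*(t,\gamma)f(t)\,dt .
$$
The integrand decreases faster than any power of $\lambda$.}

\medskip

{\bf Proof.} The decay follows from $\hat f=\lambda^{-m}\widehat{L^mf}$ and the
Lemma. Following Gelfand \cite{G}, put
$f_\theta(x)=\sum_l\varkappa^{-l}f(x+lT)$, where $\varkappa=e^{i\theta T}$. Then
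$f_\theta\in\cF_X(\varkappa)$ and $(f_\theta,\Psi_q^*)=2\pi\hat f(z_q)$. By
(\ref{eq:exp}),
$$
\frac T{2\pi}f_\theta(x)=\sum_q\hat f(z_q)\Psi(x,z_q)\frac{d\mu}{dp}(z_q),
$$
and the terms do not depend on $x_0$. Integrate over $0\le\theta<2\pi/T$. The left
side gives $f(x)$. On the right the points $z_q$ sweep out $\cC$ once, with
$dp=d\theta$. \qed

\subsection{Proof of Theorem 1$'$}

The functions $f$ under consideration form a class preserved by $L$, since
$u=2ia_1'$. For regular $x$ and $\Im k\ge0$ define $r_f(k)$ by
$$
Q(k)r_f(k)=\Psi(x,k)\int_{-\infty}^x\Psi(t,-k)f(t)\,dt
+\Psi(x,-k)\int_x^\infty\Psi(t,k)f(t)\,dt .
$$
The right side is holomorphic for $\Im k>0$ and smooth up to the real axis. By
Statement~\ref{st2} and interpolation in $k$, the $a_s$ lie in $\cF_X$. So
(\ref{eq:sol}) and (\ref{eq:green}) give $r_f=O(k^{2n})$ for large $|k|$. Green's
formula now reads $k^2r_f-r_{Lf}=2ikf(x)$. As in Appendix~1, it follows that
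$r_f=2if(x)/k+O(k^{-2})$. Integration over the boundary of a large upper half-disc
gives
\begin{equation}\label{eq:half}
f(x)=\frac1{2\pi}\int r_f\,dk-i\sum_m\res_{k=k_m}r_f ,
\end{equation}
where the path runs along $\RR$ and passes above the real zeros of $Q$.

To identify the terms we use the identity
\begin{equation}\label{eq:S}
\Psi(x,k)\Psi(t,-k)-\Psi(x,-k)\Psi(t,k)=2ikQ(k)S(x,t,k^2).
\end{equation}
Here $S$ is the solution with $S=0$, $\partial_xS=1$ at $x=t$, and it is entire in
$k^2$.

For real $k$, the function $Q(k)(r_f(k)-r_f(-k))$ is the integral of
(\ref{eq:S}) against ${\rm sgn}(x-t)f(t)$. So it vanishes at each real zero of $Q$
to at least the same order as $Q$, and the odd part of $r_f$ is smooth on $\RR$.
Hence the residues of $r_f$ at the real zeros add up to zero, and the integral in
(\ref{eq:half}) equals its finite part. The functions $r_f(k)$ and
$2\pi c(k)\Psi(x,k)$ have the same even part, so this is the integral in the
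theorem. It converges in $\cF_X$, because by Green's formula $c(k)$ decreases
faster than any power.

At $k=k_m$ both sides of (\ref{eq:S}) vanish. So for a simple zero the residue in
(\ref{eq:half}) is a constant multiple of $\Psi(x,k_m)$. For a multiple zero,
replace the limit of integration $x$ in $r_f$ by a fixed regular point. By
(\ref{eq:S}) this changes $r_f$ by an entire function. The residue is then a
combination of $k$-derivatives of $\Psi(x,\pm k)$ at $k_m$, so a power of
$L-k_m^2$ annihilates it. \qed

\section*{Appendix 3. Proof of Statement~\ref{st3}}

We follow \cite[Appendix 2]{GN13}, but use cutoffs with disjoint supports, which
make all limit estimates unnecessary.

There are $[(n_j+1)/2]$ negative admissible exponents at $x_j$. So the functions
without poles form a positive subspace of codimension $l_X$, and there are at most
$l_X$ negative squares.

Choose smooth cutoffs $0\le\chi_j\le1$, equal to $1$ near $x_j$, with small
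disjoint supports. Let $\Phi\ne0$ be a combination of negative admissible powers
of $y=x-x_j$. Then $|\Phi|^2$ is a combination of $y^{-2},y^{-4},\ldots$, and its
regularized integral over $\RR$ is zero. Therefore
$$
\langle\chi_j\Phi,\chi_j\Phi\rangle=\int_\RR(\chi_j^2-1)|\Phi|^2\,dx<0 .
$$
In the periodic case $\chi_j\Phi$ is continued to the other periods with
multiplier $\varkappa$. Functions belonging to different $x_j$ are orthogonal, so
we obtain a negative subspace of dimension $l_X$. \qed

\begin{thebibliography}{99}

\bibitem{GN13} Grinevich, P.G., Novikov, S.P., Singular soliton operators and
indefinite metrics, \textit{Bull. Braz. Math. Soc. (N.S.)}, \textbf{44}:4 (2013),
809--840; arXiv:1103.2505.

\bibitem{GN09} Grinevich, P.G., Novikov, S.P., Singular finite-gap operators and
indefinite metrics, \textit{Russian Math. Surveys}, \textbf{64}:4 (2009),
625--650.

\bibitem{GN14} Grinevich, P.G., Novikov, S.P., Spectrally meromorphic operators
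and non-linear systems, \textit{Russian Math. Surveys}, \textbf{69}:5 (2014),
924--926.

\bibitem{GN17} Grinevich, P.G., Novikov, S.P., Singular solitons and spectral
meromorphy, \textit{Russian Math. Surveys}, \textbf{72}:6 (2017), 1083--1107.

\bibitem{SW} Segal, G., Wilson, G., Loop groups and equations of KdV type,
\textit{Publ. Math. IH\'ES}, \textbf{61} (1985), 5--65.

\bibitem{W99} Weikard, R., On rational and periodic solutions of stationary KdV
equations, \textit{Doc. Math.}, \textbf{4} (1999), 109--126.

\bibitem{DG} Duistermaat, J.J., Gr\"unbaum, F.A., Differential equations in the
spectral parameter, \textit{Comm. Math. Phys.}, \textbf{103} (1986), 177--240.

\bibitem{DMN} Dubrovin, B.A., Matveev, V.B., Novikov, S.P., Non-linear equations
of Korteweg--de Vries type, finite-zone linear operators, and Abelian varieties,
\textit{Russian Math. Surveys}, \textbf{31}:1 (1976), 59--146.

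\bibitem{GH} Gesztesy, F., Holden, H., \textit{Soliton Equations and Their
Algebro-Geometric Solutions, Vol. I}, Cambridge University Press, 2003.

\bibitem{B} Birkhoff, G.D., Boundary value and expansion problems of ordinary
linear differential equations, \textit{Trans. Amer. Math. Soc.}, \textbf{9}
(1908), 373--395.

\bibitem{T} Titchmarsh, E.C., \textit{Eigenfunction Expansions Associated with
Second-Order Differential Equations, Part I}, 2nd ed., Oxford, 1962.

\bibitem{K} Krichever, I.M., Spectral theory of finite-zone nonstationary
Schr\"odinger operators. A nonstationary Peierls model, \textit{Funct. Anal.
Appl.}, \textbf{20}:3 (1986), 203--214.

\bibitem{W98} Weikard, R., On Hill's equation with a singular complex-valued
potential, \textit{Proc. London Math. Soc.}, \textbf{76} (1998), 603--633.

\bibitem{G} Gelfand, I.M., Expansion in eigenfunctions of an equation with
periodic coefficients, \textit{Dokl. Akad. Nauk SSSR}, \textbf{73} (1950),
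1117--1120.

\end{thebibliography}
\end{document}
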